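\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\partial_x}

\begin{document}
\title{The pathwise Landau--Lifshitz--Gilbert equation\\ with noise of infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic Landau--Lifshitz--Gilbert equation on the circle with a noise too rough in space to have finite Dirichlet energy. For drivers that are $\alpha$-H\"older in time with values in $H^\sigma\cap L^\infty$, we prove global well-posedness and local Lipschitz continuity of the It\^o--Lyons map in $C([0,T];H^k)$, $k\ge1$, as soon as $2\alpha+\sigma>k$. This threshold is optimal for the Lipschitz estimate. For a Wiener process and $k=1$, any $\sigma>0$ is allowed, whereas earlier results need $\sigma\ge1$. The proof removes the noise by a rotation built from a linear heat equation, and then controls the energy through a time-dependent Moreau--Yosida regularization. We deduce moment bounds, Wong--Zakai convergence and a large deviation principle.
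\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The magnetization of a thin ferromagnetic ring is described by a map $u$ from $\T=\R/\mathbb Z$ to the unit sphere $\Sp\subset\R^3$. It precesses about the exchange field and relaxes towards it. Following Brown \cite{Brown}, temperature is modelled by a random field $\dot w$. When this field acts on the precession term, one obtains
\begin{equation}\label{LLG}\tag{LLG}
du=F(u)\,dt+u\times\circ\, dw,\qquad F(u):=\lambda\big(\dd^2u+u|\dd u|^2\big)+\mu\,\dd(u\times\dd u),
\end{equation}
with constants $\lambda>0$ and $\mu\in\R$. Thermal noise has very short spatial correlations, so one wants to allow $w$ to be as rough in $x$ as possible.

Brze\'zniak, Goldys and Jegaraj \cite{BGJ} proved well-posedness and large deviations in one dimension for finite-dimensional noise. A Doss--Sussmann transformation was introduced for this equation in \cite{GLT,GGL} and used for Wong--Zakai approximations in \cite{BMM}; see \cite{FHM,HN} for rough path treatments. The closest work to ours is that of Gussetti and Hocquet \cite{GH}. For rough drivers of finite $p$-variation, $p<3$, with values in $H^{k+1}$, they proved global well-posedness and continuity of the It\^o--Lyons map in $L^\infty(H^k)\cap L^2(H^{k+1})$. Recently Brze\'zniak, Gu and Li \cite{BGL} treated infinite-dimensional $H^1$-valued noise, acting also on the damping term, by stochastic calculus.

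To our knowledge, every global well-posedness result asks for at least one spatial derivative of $w$. The reason is that global bounds come from the evolution of $\|\dd u\|_{L^2}^2$, and It\^o's formula for this quantity contains the $H^1$-trace of the covariance. Below that regularity, the energy injected and the energy dissipated are both infinite.

The objective of this paper is to remove this restriction. For Brownian time regularity, we lower the spatial regularity $k+1$ of \cite{GH} to any $\sigma>k-1$. To illustrate the case $k=1$, let $w$ have covariance $(1-\dd^2)^{-\beta}$. It is $H^2$-valued, as in \cite{GH}, for $\beta>5/2$, and $H^1$-valued, as in \cite{BGL}, for $\beta>3/2$. We cover all $\beta>1/2$, which is the whole range in which the It\^o--Stratonovich correction is finite. For such rough noise the space $L^2(H^{k+1})$ has to be replaced by $L^2(H^{k+\eta})$ with a small $\eta>0$. We do not treat space-time white noise, or noise in the damping term.

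The proof has two ingredients. The first is a change of frame. The rotation used in \cite{GLT,GGL,BMM} is as rough as $w$ and does not preserve $H^1$. We use instead the orthogonal part of the solution of a linear heat equation driven by the same noise. Transforming by the solution of a linear equation is a familiar device \cite{HL}. Our estimates for it adapt the discrete sewing argument of \cite{Davie}, the mild formulation of \cite{GT} and the remainder estimates of \cite{DGHT}. (For the heat equation itself, rougher noises can be handled \cite{SLO}.)

The second and main ingredient is a global bound for the transformed equation, whose forcing is a distribution of order almost one. We estimate a Moreau--Yosida regularization of the energy (see \cite{AGS} for this notion), with a barrier term and a penalty that blows up at the final time. The barrier selects a length scale adapted to the solution. Choosing a scale in terms of the solution is an idea found in \cite{Bourgain,HR,CFW}; we have not seen it implemented through such a functional.

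\paragraph{Organization of the paper.}
Section \ref{sec:main} states the results. Section \ref{sec:apriori} constructs the frame and proves the energy bound. Existence and uniqueness follow in Section \ref{sec:exist}, and continuity in Section \ref{sec:cont}. Section \ref{sec:wiener} treats Wiener noise. A linear parabolic estimate is proved in Appendix \ref{app}.

\subsection{Frequently used notations}
We fix $T>0$ and an integer $k\ge1$. The identity matrix is $\one$, the heat semigroup is $P_t=e^{t\dd^2}$, and $\mathcal F(\xi)$ is the skew-symmetric matrix $a\mapsto a\times\xi$.

\paragraph{Sobolev and Besov spaces.}
We write $\|\cdot\|$ for the $L^2(\T)$ norm and $\langle\cdot,\cdot\rangle$ for the associated pairing. With smooth Littlewood--Paley blocks $(\Delta_j)_{j\ge0}$, let $B^s$ be the space normed by $\sup_j2^{js}\|\Delta_jf\|$. We use the following standard facts (see \cite{BCD}).
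\begin{itemize}
\item[(P1)] For $r>\frac12$, multiplication by an element of $H^r$ is bounded on $H^s$ if $|s|\le r$, and on $B^s$ if $|s|<r$.
\item[(P2)] The product maps $H^{k-1}\times H^{k-1}$ into $W^{k-1,1}\subset B^{k-3/2}$.
\end{itemize}
The spaces $B^s$, $s>\frac12$, and $E^\sigma:=H^\sigma\cap L^\infty$, $\sigma\ge0$, are Banach algebras. Also $\|f\|_{L^\infty}^2\le\|f\|^2+2\|f\|\|\dd f\|$.

\paragraph{A scale-dependent norm.}
For $\rho>0$ let
\[
|f|_{k,\rho}:=\inf\big\{\|f'\|_{H^k}+\rho^{-1}\|f''\|_{H^{k-1}}:\ f=f'+f''\big\}.
\]
This is nonincreasing in $\rho$. Uniformly in $\rho$, it is equivalent to the Hilbert norm with Fourier weight $\langle n\rangle^{k-1}\min(\langle n\rangle,\rho^{-1})$. For $0<h\le\rho^2\le1$,
\begin{gather}
|fg|_{k,\rho}\lesssim|f|_{k,\rho}\|g\|_{H^k},\qquad \|(P_h-1)f\|_{H^{k-2}}\lesssim\rho^2|f|_{k,\rho},\label{N1}\\
\|fg\|_{H^{k-2}}\lesssim|f|_{k,\rho}\big(\|g\|_{H^{k-2}}+\rho^2|g|_{k,\rho}\big).\label{N2}
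\end{gather}
Indeed, \eqref{N1} follows from (P1) and a comparison of weights. For \eqref{N2}, apply (P1) to $f'g$ and (P2) to $f''g$, and use $\rho\|g\|_{H^{k-1}}\lesssim\|g\|_{H^{k-2}}+\rho^2|g|_{k,\rho}$.

\section{Settings and main results}\label{sec:main}
\subsection{Rough drivers and their flows}
At each point $x$, the noise alone generates a rotation. We take this rotation as the input.

\begin{definition}
A \emph{flow} is a family $U_{t,s}=Z_tZ_s^\top$, where $Z\in C([0,T];L^2(\T;SO(3)))$ and $Z_0=\one$. For $\gamma>0$ put
\[
d_{k,\gamma}(U,\tilde U):=\sup_{0\le s<t\le T}\frac{|U_{t,s}-\tilde U_{t,s}|_{k,\sqrt{t-s}}}{(t-s)^{\gamma/2}},\qquad [U]_{k,\gamma}:=d_{k,\gamma}(U,\one),
\]
and let $\mathcal U^{k,\gamma}$ be the set of flows with $[U]_{k,\gamma}<\infty$.
\end{definition}

If $k-1\le\sigma\le k$, then $|f|_{k,\rho}\lesssim\rho^{\sigma-k}\|f\|_{H^\sigma}$. Hence
\begin{equation}\label{holder}
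d_{k,\gamma}(U,\tilde U)\lesssim\sup_{s<t}\frac{\|U_{t,s}-\tilde U_{t,s}\|_{H^\sigma}}{(t-s)^\alpha},\qquad\gamma=2\alpha+\sigma-k .
\end{equation}
In particular, for $\sigma=k$ every H\"older exponent $\alpha>0$ is admissible.

\begin{example}[Rough drivers]\label{ex:RD}
Let $\alpha\in(\frac13,\frac12]$. An \emph{$\alpha$-H\"older anti-symmetric rough driver in $E^\sigma$} is a pair $\mathbf G=(G,\mathbb G)$ that is a limit, for the norm
\[
\|\mathbf G\|_{\alpha,\sigma}:=\sup_{s<t}\frac{\|G_{s,t}\|_{E^\sigma}}{(t-s)^\alpha}+\sup_{s<t}\frac{\|\mathbb G_{s,t}\|_{E^\sigma}}{(t-s)^{2\alpha}},
\]
of lifts $\big(g_t-g_s,\int_s^t\dot g_r(g_r-g_s)dr\big)$ of smooth skew-symmetric paths $g\colon[0,T]\to E^\sigma$. This is the H\"older version of the notion in \cite{GH}. By the theory of linear rough equations in a Banach algebra \cite{FPM,CL}, there is a unique multiplicative family $U$ with
\[
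\|U_{t,s}-\one-G_{s,t}-\mathbb G_{s,t}\|_{E^\sigma}\lesssim(t-s)^{3\alpha},
\]
and $\mathbf G\mapsto U$ is Lipschitz on bounded sets for the $\alpha$-H\"older norms. The family $U$ is $SO(3)$-valued, since this holds for smooth paths.
\end{example}

\begin{example}[Wiener process]\label{ex:W}
Let $w=\sum_jg_j\beta^j$, with independent real Brownian motions $\beta^j$ and functions $g_j\colon\T\to\R^3$ such that
\begin{equation}\label{W}
\Big\|\sum\nolimits_j|g_j|^2\Big\|_{L^\infty}+\sum\nolimits_j\|g_j\|_{H^\sigma}^2<\infty\quad\text{for some }\sigma\in(0,1).
\end{equation}
This holds for the covariance $(1-\dd^2)^{-\beta}$ if $\beta>\frac12$. With $G_j=\mathcal F(g_j)$, the flow is given by the Stratonovich equations $dZ(x)=\sum_jG_j(x)Z(x)\circ d\beta^j$. By Lemma \ref{lem:mom} below, $U\in\mathcal U^{1,\gamma}$ almost surely for every $\gamma\in(0,\sigma)$.
\end{example}

\subsection{Notion of solution and main results}
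For vector- or matrix-valued $y\in C([0,T];H^1)$ and $f\in C([0,T];H^{-1})$, we write $\nabla^Uy=f$ if
\[
\|y_t-U_{t,s}y_s-(t-s)f_s\|_{H^{-1}}=o(t-s)\quad\text{as }t-s\downarrow0,\text{ uniformly in }s.
\]
For $U=\one$ this means $\partial_ty=f$. If $Z\in C^1([0,T];L^2)$, it means $\partial_ty=f+\dot ZZ^\top y$.

\begin{definition}
A \emph{solution} of \eqref{LLG} driven by $U$ is a map $u\in C([0,T];H^1(\T;\Sp))$ with $\nabla^Uu=F(u)$.
\end{definition}

In Example \ref{ex:RD} this is equivalent to
\[
u_t-u_s-\int_s^tF(u_r)\,dr=(G_{s,t}+\mathbb G_{s,t})u_s+u^\natural_{s,t},\qquad \|u^\natural_{s,t}\|_{H^{-1}}=o(t-s).
\]
This is the expansion of \cite{GH}, with the remainder measured in $H^{-1}$ instead of $L^2$. Set
\[
\mathcal X^{k,\eta}:=C([0,T];H^k)\cap L^2(0,T;H^{k+\eta}).
\]

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
Let $0<\eta<\min(\gamma,\frac12)$, $u^0\in H^k(\T;\Sp)$ and $U\in\mathcal U^{k,\gamma}$. There is a unique solution $u=\pi(u^0,U)$ with $u_0=u^0$. It belongs to $\mathcal X^{k,\eta}$, and with $C=C(\lambda,\mu,\gamma,\eta,T)$,
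\begin{equation}\label{poly}
\sup_{t\le T}\|\dd u_t\|\le C\Big(1+\|\dd u^0\|+[U]_{1,\gamma}^{2/(\gamma-\eta)}\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Continuity of the It\^o--Lyons map]\label{thm:cont}
Let $0<\eta<\min(\gamma,\frac12)$. On bounded subsets of $H^k(\T;\Sp)\times\mathcal U^{k,\gamma}$,
\[
\|\pi(u^0,U)-\pi(\tilde u^0,\tilde U)\|_{\mathcal X^{k,\eta}}\lesssim\|u^0-\tilde u^0\|_{H^k}+d_{k,\gamma}(U,\tilde U).
\]
\end{theorem}

Together with \eqref{holder} and Example \ref{ex:RD}, these give the following.

\begin{corollary}
Let $\alpha\in(\frac13,\frac12]$ and $k-2\alpha<\sigma\le k$. For $\alpha$-H\"older anti-symmetric rough drivers in $E^\sigma$, equation \eqref{LLG} is globally well-posed in $H^k(\T;\Sp)$. The map $(u^0,\mathbf G)\mapsto u\in\mathcal X^{k,\eta}$ is Lipschitz on bounded sets for $0<\eta<\min(2\alpha+\sigma-k,\frac12)$.
\end{corollary}

The $p$-variation drivers of \cite{GH} are covered by Remark \ref{rem:pvar}. The threshold $2\alpha+\sigma>k$ cannot be lowered.

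\begin{proposition}[Optimality]\label{prop:sharp}
Let $\alpha\in(0,1)$, $\sigma\ge0$ and $2\alpha+\sigma\le k$. There is no constant $C$ such that
\[
\|\pi(e_3,U)-e_3\|_{C([0,T];H^k)}\le C\sup_{s<t}\frac{\|U_{t,s}-\one\|_{E^\sigma}}{(t-s)^\alpha}
\]
for all smooth flows for which the supremum is sufficiently small.
\end{proposition}

For $\epsilon\in[0,1]$ and predictable $h$ with paths in $L^2(0,T;\ell^2)$, let $U^{\epsilon,h}$ be the flow of
\[
dZ=\sum\nolimits_jG_jZ\,(\sqrt\epsilon\circ d\beta^j+h^jdt).
\]

\begin{theorem}[Wiener noise]\label{thm:W}
Assume \eqref{W}, and let $u^0\in H^1(\T;\Sp)$ and $0<\eta<\min(\sigma,\frac12)$.
\begin{itemize}
\item[(i)] The process $u=\pi(u^0,U^{1,0})$ is the unique adapted process with paths in $C([0,T];H^1(\T;\Sp))$ such that, in $H^{-1}$,
\begin{equation}\label{ito}
u_t=u^0+\int_0^t\Big(F(u_r)+\frac12\sum\nolimits_jG_j^2u_r\Big)dr+\sum\nolimits_j\int_0^tG_ju_r\,d\beta^j_r .
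\end{equation}
Moreover $\mathbb E\sup_{t\le T}\|u_t\|_{H^1}^q<\infty$ for all $q<\infty$.
\item[(ii)] Let $U^n$ be the flow of the piecewise linear interpolation of $w$ with mesh $T/n$. Then $\pi(u^0,U^n)\to u$ in probability in $\mathcal X^{1,\eta}$.
\item[(iii)] As $\epsilon\to0$, the laws of $\pi(u^0,U^{\epsilon,0})$ satisfy a large deviation principle in $\mathcal X^{1,\eta}$, with speed $\epsilon^{-1}$ and good rate function
\[
\mathcal J(y)=\inf\Big\{\tfrac12\|h\|_{L^2(0,T;\ell^2)}^2:\ \pi(u^0,U^{0,h})=y\Big\}.
\]
\end{itemize}
\end{theorem}

\section{A priori estimates}\label{sec:apriori}
We fix $\eta\in(0,\frac12)$. Unless indicated otherwise, constants depend only on $\lambda,\mu,k,\eta$. We write $V_{t,s}=U_{t,s}-\one$.

\subsection{Product formula}
\begin{lemma}\label{lem:prod}
Assume that $|V_{t,s}|_{1,\sqrt{t-s}}\to0$ uniformly as $t-s\to0$. Let $y,\tilde y,q\in C([0,T];H^1)$ satisfy $\nabla^Uy=f$, $\nabla^U\tilde y=\tilde f$ and $\partial_tq=g\in C([0,T];H^{-1})$. Then
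\[
\partial_t(y^\top\tilde y)=f^\top\tilde y+y^\top\tilde f,\qquad\nabla^U(yq)=fq+yg .
\]
Moreover, a continuous path that solves $\nabla^Uy=f$ on two adjacent closed intervals solves it on their union.
\end{lemma}
\begin{proof}
Let $\rho^2=t-s$, $R_{s,t}=y_t-U_{t,s}y_s$ and $\tilde R_{s,t}=\tilde y_t-U_{t,s}\tilde y_s$. By orthogonality,
\begin{align*}
y_t^\top\tilde y_t-y_s^\top\tilde y_s&=R_{s,t}^\top\tilde y_t+y_s^\top\tilde R_{s,t}+(V_{t,s}y_s)^\top\tilde R_{s,t},\\
y_tq_t-U_{t,s}y_sq_s&=R_{s,t}q_t+y_s(q_t-q_s)+V_{t,s}y_s(q_t-q_s).
\end{align*}
Both $\tilde R_{s,t}$ and $q_t-q_s$ are $O(\rho^2)$ in $H^{-1}$ and $O(1)$ for $|\cdot|_{1,\rho}$, while $|V_{t,s}y_s|_{1,\rho}=o(1)$. By \eqref{N2}, the last term in each line is $o(\rho^2)$ in $H^{-1}$. The other terms give the stated derivatives, by (P1). For the final assertion, use $R_{s,t}=R_{r,t}+R_{s,r}+V_{t,r}R_{s,r}$ and \eqref{N2}.
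\end{proof}

\subsection{A regular frame}
\begin{proposition}\label{prop:frame}
There is $c_0>0$ with the following property. Let $T\le1$ and $[U]_{k,\eta},[\tilde U]_{k,\eta}\le c_0$, and put $d=d_{k,\eta}(U,\tilde U)$. There are $Y,\tilde Y\in C([0,T];H^k(\T;SO(3)))$ starting from $\one$ such that $\Gamma=Y^\top\nabla^UY$ and $\tilde\Gamma=\tilde Y^\top\nabla^{\tilde U}\tilde Y$ exist and, for all $t$,
\begin{equation}\label{frame}
\|Y_t-\one\|_{B^{k+\eta}}+\|\Gamma_t\|_{B^{k-2+\eta}}\le1,\qquad
\|Y_t-\tilde Y_t\|_{B^{k+\eta}}+\|\Gamma_t-\tilde\Gamma_t\|_{B^{k-2+\eta}}\lesssim d .
\end{equation}
The first bound also holds for $\tilde Y,\tilde\Gamma$.
\end{proposition}
\begin{proof}
We first construct a matrix solution of $\nabla^UM=\dd^2M$ with $M_0=\one$.

\smallskip\noindent\textbf{Step 1: a splitting scheme.}
On the grid of mesh $2^{-n}T$, set $M_0=\one$ and $M_t=P_{t-s}U_{t,s}M_s$ for consecutive points $s<t$. For arbitrary grid points $s<t$ let
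\[
M^\natural_{s,t}=M_t-P_{t-s}U_{t,s}M_s,\qquad R_{s,t}=M_t-U_{t,s}M_s=M^\natural_{s,t}+(P_{t-s}-1)U_{t,s}M_s .
\]
Let $m=\max_t\|M_t\|_{H^k}$ and $\ell=\max_{s<t}(t-s)^{-1-\eta/2}\|M^\natural_{s,t}\|_{H^{k-2}}$; both are finite. For $s<r<t$, the relation $V_{t,r}U_{r,s}=U_{t,s}-U_{r,s}$ gives
\begin{equation}\label{chen}
M^\natural_{s,t}=M^\natural_{r,t}+P_{t-r}\Big[M^\natural_{s,r}+V_{t,r}R_{s,r}+(1-P_{r-s})(U_{t,s}-U_{r,s})M_s\Big].
\end{equation}
Put $\rho^2=t-s$. By \eqref{N1},
\[
\|R_{s,r}\|_{H^{k-2}}+\rho^2|R_{s,r}|_{k,\rho}\lesssim\rho^2(\ell+m).
\]
Also $|V_{t,r}|_{k,\rho}+|U_{t,s}-U_{r,s}|_{k,\rho}\lesssim c_0\rho^\eta$. By \eqref{N1} and \eqref{N2}, the last two terms in the bracket are therefore $\lesssim c_0\rho^{2+\eta}(\ell+m)$ in $H^{k-2}$.

If $[s,t]$ is a single cell, then $M^\natural_{s,t}=0$. Otherwise we choose a grid point $r$ in its closed middle third. With $\vartheta=(\frac13)^{1+\eta/2}+(\frac23)^{1+\eta/2}<1$ we get $\ell\le\vartheta\ell+Cc_0(\ell+m)$. Hence $\ell\lesssim c_0m$ if $c_0$ is small.

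\smallskip\noindent\textbf{Step 2: spatial regularity.}
Fix a grid point $t>0$. Starting from $t_0=0$, choose $t_{i+1}$ in the middle third of $[t_i,t]$ until $[t_i,t]$ is a single cell, and then let $t_{i+1}=t$. Telescoping,
\begin{equation}\label{tele}
M_t-\one=\sum\nolimits_i\Big(P_{t-t_{i+1}}M^\natural_{t_i,t_{i+1}}+P_{t-t_i}V_{t_{i+1},t_i}M_{t_i}\Big).
\end{equation}
Let $\rho_i^2=t-t_i$ and $x_i=2^j\rho_i$. For each $i$, either $t-t_{i+1}\ge\rho_i^2/3$ or $M^\natural_{t_i,t_{i+1}}=0$. Since $2^{jk}\|\Delta_jf\|\lesssim(1+x_i)|f|_{k,\rho_i}$, we obtain
\[
2^{j(k+\eta)}\|\Delta_j(M_t-\one)\|\lesssim(\ell+c_0m)\sum\nolimits_ix_i^\eta(1+x_i)^2e^{-cx_i^2}\lesssim c_0m ,
\]
because $x_{i+1}\le\sqrt{2/3}\,x_i$. Thus $m\lesssim1+c_0m$. For small $c_0$ this gives $m\lesssim1$ and $\ell+\|M_t-\one\|_{B^{k+\eta}}\lesssim c_0$.

\smallskip\noindent\textbf{Step 3: differences.}
Let $\tilde M$ be the scheme for $\tilde U$. Define $m',\ell'$ like $m,\ell$, with $M-\tilde M$ and $M^\natural-\tilde M^\natural$ in place of $M$ and $M^\natural$. By \eqref{N1},
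\[
\|R_{s,r}-\tilde R_{s,r}\|_{H^{k-2}}+\rho^2|R_{s,r}-\tilde R_{s,r}|_{k,\rho}\lesssim\rho^2(\ell'+m'+d).
\]
Subtract the two copies of \eqref{chen} and of \eqref{tele}, and expand each difference of products. The estimates above give
\[
\ell'\le\vartheta\ell'+Cc_0(\ell'+m')+Cd,\qquad m'\lesssim\max_t\|M_t-\tilde M_t\|_{B^{k+\eta}}\lesssim\ell'+c_0m'+d .
\]
Hence $\|M_t-\tilde M_t\|_{B^{k+\eta}}\lesssim d$ for small $c_0$.

\smallskip\noindent\textbf{Step 4: the limit.}
From $M_t-M_s=M^\natural_{s,t}+(P_{t-s}-1)M_s+P_{t-s}V_{t,s}M_s$ we get $\|M_t-M_s\|_{H^{k-2}}\lesssim(t-s)^{\eta/2}$. Interpolate both schemes linearly in time. By Arzel\`a--Ascoli and the bound in $B^{k+\eta}$, they converge in $C([0,T];H^k)$ along a common subsequence.

The limits, still denoted by $M,\tilde M$, satisfy the same bounds in $B^{k+\eta}$. Moreover $\|M^\natural_{s,t}\|_{H^{-1}}\lesssim(t-s)^{1+\eta/2}$, first for dyadic times and then for all times by continuity. By \eqref{N1}, $(P_{t-s}-1)V_{t,s}M_s$ obeys the same bound. Finally, $h^{-1}(P_h-1)M_s\to\dd^2M_s$ in $H^{-1}$, uniformly in $s$. Thus $\nabla^UM=\dd^2M$.

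\smallskip\noindent\textbf{Step 5: orthogonalization.}
Let $S=M^\top M$, $\chi(S)=S^{-1/2}$ and $Y=M\chi(S)$. For small $c_0$, the power series of $\chi$ at $\one$ converges in $B^{k+\eta}$, and $Y$ is $SO(3)$-valued. By Lemma \ref{lem:prod}, $\partial_tS=(\dd^2M)^\top M+M^\top\dd^2M$. We have
\[
\chi(S_t)-\chi(S_s)=\Big(\int_0^1D\chi(S_s+r(S_t-S_s))\,dr\Big)[S_t-S_s],
\]
and the integral is $D\chi(S_s)+o(1)$ in $H^1$. So $\partial_t\chi(S)=D\chi(S)[\partial_tS]$, and Lemma \ref{lem:prod} gives
\[
\nabla^UY=(\dd^2M)\chi(S)+M\,D\chi(S)[\partial_tS].
\]
Each term is linear in $\dd^2M\in B^{k-2+\eta}$, with coefficients that are bounded in $H^k$ and Lipschitz in $M$. Now \eqref{frame} follows from (P1), after decreasing $c_0$.
\end{proof}

By Lemma \ref{lem:prod}, $\Gamma$ is skew-symmetric, and for $u=Yv$ the equation $\nabla^Uu=F(u)$ is equivalent to $\partial_tv=Y^\top F(Yv)-\Gamma v$. This does not use $|v|=1$. Put $A=Y^\top\dd Y$. Rotations preserve both products of $\R^3$, so the equation for $v$ reads
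\begin{equation}\label{PDE}
\partial_tv=F(v)+H(v),
\end{equation}
where
\[
H(v)=(\lambda+\mu\,v\times)\big[(\dd A+A^2)v+2A\dd v\big]+\lambda v\big(2\dd v\cdot Av+|Av|^2\big)-\Gamma v .
\]
We only need the structure of this expression. It is a finite sum
\begin{equation}\label{struct}
H(v)=\sum\nolimits_i\xi_i\,p_i(v)+\sum\nolimits_ia_i\,q_i(v)\dd v,\qquad\sup_t\big(\|\xi_i\|_{B^{k-2+\eta}}+\|a_i\|_{H^{k-1}}\big)\lesssim1,
\end{equation}
with fixed vector and matrix polynomials $p_i,q_i$. The $a_i$ are entries of $A$. The $\xi_i$ are entries of $\dd A$ or $\Gamma$, or products of two entries of $A$. The bounds follow from \eqref{frame}, (P1) and (P2). In the same norms, the coefficients for $\tilde U$ differ from these by $O(d)$. In time, $\xi_i$ is continuous in $H^{-1}$ and $a_i$ in $L^2$.

\subsection{The $L^\infty(0,T;H^1)$-estimate}
In this subsection $k=1$. The next result is the key step. What matters is that the power of $N$ is less than one.

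\begin{proposition}\label{prop:energy}
There are constants $\Lambda,C\ge1$ with the following property. Let $v\in C([0,t_0];H^1(\T;\Sp))$ solve \eqref{PDE}, put $e(t)=\|\dd v_t\|^2$, and let $N\ge\Lambda(1+\sup_{[0,t_0]}e)$. Then
\[
e(t_0)\le e(0)+C\Big(t_0^\eta+t_0N^{1-\eta}+\int_0^{t_0}e(t)\,dt\Big).
\]
\end{proposition}
\begin{proof}
Constants below do not depend on $\Lambda$, which will be taken large. For $t<t_0$ define
\[
\theta(t)=\frac4{\lambda(t_0-t)},\qquad\Psi_t(r)=\theta(t)\,r-\log(1-Nr),
\]
with $\Psi_t(r)=+\infty$ for $r\ge1/N$, and
\[
\mathcal E(t)=\min\Big\{\|\dd\phi\|^2+\Psi_t\big(\|v_t-\phi\|^2\big):\ \phi\in H^1(\T;\Sp)\Big\}.
\]
Taking $\phi=v_t$ shows $\mathcal E(t)\le e(t)$. By weak compactness in $H^1$, the minimum is attained and $\mathcal E$ is lower semicontinuous. Testing with a minimizer at time $t$ shows that $\mathcal E$ is upper semicontinuous at $t$. So $\mathcal E$ is continuous on $[0,t_0)$. Minimizers satisfy $\|v_t-\phi\|^2\le e(t)/\theta(t)$, which tends to $0$ as $t\uparrow t_0$. Therefore
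\begin{equation}\label{ends}
\mathcal E(0)\le e(0),\qquad\liminf_{t\uparrow t_0}\mathcal E(t)\ge e(t_0).
\end{equation}

\smallskip\noindent\textbf{Step 1: the minimizer.}
Fix $t$ and a minimizer $\phi$, and set
\[
z=v_t-\phi,\qquad\kappa=\Psi_t'(\|z\|^2)=\theta+\frac N{1-N\|z\|^2}\ge N,\qquad D=\|\dd z\|^2+\kappa\|z\|^2 .
\]
The Euler--Lagrange equation is
\begin{equation}\label{EL}
\dd^2\phi+\phi|\dd\phi|^2=-\kappa z^\perp,\qquad z^\perp:=z-(z\cdot\phi)\phi .
\end{equation}
It gives $\dd^2\phi\in L^1$, hence $\dd\phi\in L^\infty$ and $\phi\in H^2$. Since $\phi\cdot\dd\phi=0$, we have $\dd|\dd\phi|^2=-2\kappa\,\dd\phi\cdot z^\perp$. Using $\|\dd\phi\|^2\le e\le N/\Lambda$ and $\|z\|^2<1/N$, we find
\begin{equation}\label{phi}
\|\dd\phi\|_{L^\infty}^2\le e+2\kappa\sqrt e\,\|z\|\le3\Lambda^{-1/2}\kappa .
\end{equation}
As $\|\dd z\|\le2\sqrt e$, we also have
\begin{equation}\label{zinf}
\|z\|_{L^\infty}^2\le\|z\|^2+2\|z\|\|\dd z\|\le\min\big(5\Lambda^{-1/2},\,2\kappa^{-1/2}D\big).
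\end{equation}

\smallskip\noindent\textbf{Step 2: dissipation.}
Since $|v|=|\phi|=1$, we have $z\cdot v=-z\cdot\phi=\frac12|z|^2$. In particular $|z^\perp|^2=|z|^2-\frac14|z|^4\ge\frac34|z|^2$ for large $\Lambda$. By \eqref{EL}, $F(\phi)=-\kappa(\lambda z^\perp+\mu\,\phi\times z^\perp)$, so
\[
\langle z,F(\phi)\rangle=-\lambda\kappa\|z^\perp\|^2\le-\tfrac34\lambda\kappa\|z\|^2 .
\]
Next, $v\times\dd v-\phi\times\dd\phi=v\times\dd z+z\times\dd\phi$ gives
\[
\langle z,F(v)-F(\phi)\rangle=-\lambda\|\dd z\|^2+\frac\lambda2\int_\T|z|^2\big(|\dd v|^2+|\dd\phi|^2\big)dx-\mu\langle\dd z,z\times\dd\phi\rangle .
\]
Write $\dd v=\dd z+\dd\phi$. By \eqref{phi} and \eqref{zinf}, the last two terms are $\lesssim\Lambda^{-1/4}D$. Hence, for large $\Lambda$,
\begin{equation}\label{diss}
\langle z,F(v)\rangle\le-\tfrac\lambda2D .
\end{equation}

\smallskip\noindent\textbf{Step 3: forcing.}
Let $J:=\big\||z||\dd v|\big\|\le\|z\|_{L^\infty}\|\dd z\|+\|z\|\|\dd\phi\|_{L^\infty}$. By \eqref{phi} and \eqref{zinf}, $J\lesssim D^{1/2}$. The same bounds also give
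\begin{equation}\label{J}
J\lesssim\kappa^{-1/4}D+D^{1/2}(e/\kappa)^{1/2}+D^{3/4}(e/\kappa)^{1/4}.
\end{equation}
Cut $\xi_i=\xi'+\xi''$ at frequency $\sqrt\kappa$. By \eqref{struct}, $\|\xi'\|\lesssim\kappa^{(1-\eta)/2}$ and $\|\xi''\|_{H^{-1}}\lesssim\kappa^{-\eta/2}$. Since $|v|=1$,
\[
|\langle\xi_i,z\cdot p_i(v)\rangle|\lesssim\kappa^{(1-\eta)/2}\|z\|+\kappa^{-\eta/2}\big(\|z\|_{H^1}+J\big)\lesssim\kappa^{-\eta/2}D^{1/2},
\]
and $|\langle z,a_iq_i(v)\dd v\rangle|\lesssim J$. By \eqref{J}, Young's inequality and $\kappa\ge\Lambda$,
\begin{equation}\label{force}
\langle z,H(v)\rangle\le\tfrac\lambda8D+C\big(\kappa^{-\eta}+e/\kappa\big).
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.}
Use the same $\phi$ as a competitor at times slightly larger than $t$. As $v$ is continuous in $H^1$ and $C^1$ in $H^{-1}$, the upper right Dini derivative $\mathcal E^+$ of $\mathcal E$ satisfies
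\[
\mathcal E^+(t)\le\theta'\|z\|^2+2\kappa\langle z,\partial_tv\rangle .
\]
Now $\theta'\|z\|^2=\frac\lambda4\theta^2\|z\|^2\le\frac\lambda4\kappa D$. With \eqref{diss} and \eqref{force} this yields
\[
\mathcal E^+(t)\le-\tfrac\lambda2\kappa D+C\kappa^{1-\eta}+Ce .
\]
If $N\|z\|^2\le\frac12$, then $\kappa\le\theta+2N$. Otherwise $D\ge\kappa\|z\|^2>\frac12$, and then $C\kappa^{1-\eta}\le C\Lambda^{-\eta}\kappa\le\frac\lambda2\kappa D$ for large $\Lambda$. In both cases
\[
\mathcal E^+(t)\lesssim\theta(t)^{1-\eta}+N^{1-\eta}+e(t).
\]
Both $\mathcal E$ and the right-hand side are continuous on $[0,t_0)$, so we may integrate this inequality. Since $\int_0^{t_0}\theta^{1-\eta}dt\lesssim t_0^\eta$, the claim follows from \eqref{ends}.
\end{proof}

\begin{corollary}\label{cor:energy}
Let $U\in\mathcal U^{1,\gamma}$ with $\gamma>\eta$. Every solution on an interval $[0,T']\subset[0,T]$ satisfies the bound \eqref{poly} on that interval.
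\end{corollary}
\begin{proof}
On an interval of length $h$ we have $[U]_{1,\eta}\le h^{(\gamma-\eta)/2}[U]_{1,\gamma}$. So $[0,T]$ splits into $n\lesssim_{T,\gamma}1+[U]_{1,\gamma}^{2/(\gamma-\eta)}$ intervals on which Proposition \ref{prop:frame} applies. Let $m=1+\sup_{[0,T']}\|\dd u\|^2$. On each interval $\|\dd u\|=\|\dd v+Av\|$ with $\|A\|\lesssim1$, so $\|\dd u\|^2$ and $\|\dd v\|^2$ differ by $O(\sqrt m)$. Apply Proposition \ref{prop:energy} on each interval, with $N$ a fixed multiple of $m$, and sum:
\[
\|\dd u_t\|^2\le\|\dd u^0\|^2+C\Big(n\sqrt m+Tm^{1-\eta}+\int_0^t\|\dd u_r\|^2dr\Big).
\]
Gronwall's lemma gives $m\lesssim_T1+\|\dd u^0\|^2+n\sqrt m+m^{1-\eta}$. By Young's inequality, $m\lesssim_T1+\|\dd u^0\|^2+n^2$.
\end{proof}

\section{Application to existence and uniqueness}\label{sec:exist}
In the first two subsections we work in the setting of Proposition \ref{prop:frame}, so $T\le1$. Equation \eqref{PDE} reads $\partial_tv=\mathscr L_vv+\mathcal N(v)$, where
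\[
\mathscr L_by=\lambda\dd^2y+\mu\,\dd(b\times\dd y),\qquad\mathcal N(v)=\lambda v|\dd v|^2+H(v).
\]
By \eqref{struct}, (P1) and (P2), if $\|b\|_{H^k},\|\tilde b\|_{H^k}\le L$, then
\begin{equation}\label{Nlip}
\|\mathcal N(b)\|_{B^{k-2+\eta}}\lesssim_L1,\qquad\|\mathcal N(b)-\tilde{\mathcal N}(\tilde b)\|_{B^{k-2+\eta}}\lesssim_L\|b-\tilde b\|_{H^k}+d .
\end{equation}
Here $\tilde{\mathcal N}$ corresponds to $\tilde U$. We use the space $\mathcal W=C([0,T];L^2)\cap L^2(0,T;H^1)$ and the norm
\[
\|y\|_{X^k}=\sup_{0<t\le T}\big(\|y_t\|_{H^k}+t^{\eta/2}\|y_t\|_{B^{k+\eta}}\big).
\]
By interpolation, for every $\delta>0$,
\begin{equation}\label{interp}
\|y_t\|_{H^{k-1/4}}+t^{\eta/2}\|y_t\|_{H^k}\le\delta\|y\|_{X^k}+C_\delta\|y_t\| .
\end{equation}

\subsection{Local solutions and stability}
\begin{proposition}\label{prop:local}
\emph{(a)} For $v_0\in H^k$, equation \eqref{PDE} has a solution in $C([0,T_0];H^k)$, where $T_0>0$ is bounded below in terms of $\|v_0\|_{H^k}$ and $T$.

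\emph{(b)} Let $v,\tilde v\in C([0,T];H^k)$ solve the equations \eqref{PDE} associated with $U,\tilde U$, and let both be bounded by $L$ in $H^k$. Then
\[
\|v\|_{X^k}\lesssim_L1,\qquad\|v-\tilde v\|_{X^k}\lesssim_L\|v_0-\tilde v_0\|_{H^k}+d .
\]
\end{proposition}
\begin{proof}
Let $\nu=1-\eta/2$, so that $H^\nu\subset L^\infty$ and $B^{\eta-1}\subset H^{-\nu}$. Suppose that $b,\tilde b,v,\tilde v$ are bounded by $L$ in $H^1$, and put $y=v-\tilde v$. By skew-symmetry and \eqref{Nlip} with $k=1$,
\begin{multline}\label{L2}
\big\langle y,\mathscr L_bv+\mathcal N(b)-\mathscr L_{\tilde b}\tilde v-\tilde{\mathcal N}(\tilde b)\big\rangle\\
\le-\lambda\|\dd y\|^2+C_L\Big(\|y\|_{H^1}\|b-\tilde b\|_{H^\nu}+\|y\|_{H^\nu}\big(\|b-\tilde b\|_{H^1}+d\big)\Big).
\end{multline}

(a) Let $C_0$ be the constant of Lemma \ref{lem:lin} and $L=2C_0(1+\|v_0\|_{H^k})$. On $[0,T_0]$, consider the closed set of $b\in\mathcal W$ with $\sup_t\|b_t\|_{H^k}\le L$. Map $b$ to the solution of $\partial_tv=\mathscr L_bv+\mathcal N(b)$ starting from $v_0$. By Lemma \ref{lem:lin}, $v$ is continuous in $H^k$ and
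\[
\|v\|_{X^k}\le C_0\big(\|v_0\|_{H^k}+C_LT_0^{\eta/2}+LT_0^{\eta/2}\|v\|_{X^k}\big).
\]
So the set is invariant for small $T_0$. Integrate \eqref{L2} with $d=0$, and use $\|\cdot\|_{L^2(0,T_0;H^\nu)}\lesssim T_0^{\eta/4}\|\cdot\|_{\mathcal W}$. This gives $\|v-\tilde v\|_{\mathcal W}\lesssim_LT_0^{\eta/4}\|b-\tilde b\|_{\mathcal W}$, so the map is a contraction for small $T_0$.

(b) The first bound follows from Lemma \ref{lem:lin} and \eqref{Nlip}. Take $b=v$ and $\tilde b=\tilde v$ in \eqref{L2}. Interpolation and Gronwall's lemma give $\sup_t\|y_t\|\lesssim_L\|y_0\|+d$. Furthermore $\partial_ty=\mathscr L_vy+f$, with
\[
f=\mu\,\dd(y\times\dd\tilde v)+\mathcal N(v)-\tilde{\mathcal N}(\tilde v).
\]
By (P1), \eqref{Nlip} and $\|\tilde v\|_{X^k}\lesssim_L1$,
\[
t^{\eta/2}\|f_t\|_{B^{k-2+\eta}}\lesssim_L\|y_t\|_{H^{k-1/4}}+t^{\eta/2}\|y_t\|_{H^k}+d .
\]
Apply Lemma \ref{lem:lin}, and absorb the terms containing $y$ by \eqref{interp} and the $L^2$ bound.
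\end{proof}

\subsection{Higher order regularity}
\begin{lemma}\label{lem:high}
Let $k\ge2$, and let $v\in C([0,T];H^k)$ solve \eqref{PDE} with $\sup_t\|v_t\|_{H^{k-1}}\le L$. Then $\sup_t\|v_t\|_{H^k}\lesssim_L1+\|v_0\|_{H^k}$.
\end{lemma}
\begin{proof}
The function $y=\dd^{k-1}v$ solves $\partial_ty=\mathscr L_vy+f$, where
\[
f=\dd^{k-1}H(v)+\lambda\dd^{k-1}\big(v|\dd v|^2\big)+\mu\sum_{i=1}^{k-1}\binom{k-1}i\dd\big(\dd^iv\times\dd^{k-i}v\big).
\]
We claim that $\|f\|_{B^{\eta-1}}\lesssim_L1+\|v\|_{H^k}$.

As $H^{k-1}$ is an algebra, $\|p_i(v)\|_{H^k}+\|q_i(v)\dd v\|_{H^{k-1}}\lesssim_L1+\|v\|_{H^k}$. By (P1) and (P2), this settles the first term. We estimate the other two in $L^1\subset B^{\eta-1}$. The last one is a sum of products of two derivatives of $v$, of orders at most $k-1$ and $k$. The second is a sum of terms $\dd^iv\,(\dd^jv\cdot\dd^lv)$ with $i+j+l=k+1$ and $j,l\ge1$. If $i\le k-2$, we put $\dd^iv$ in $L^\infty$ and note that at most one of $j,l$ equals $k$. If $i=k-1$, then $j=l=1$, and we put one factor $\dd v$ in $L^\infty$. This proves the claim.

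Lemma \ref{lem:lin} with $k=1$ now gives $\|y\|_{X^1}\lesssim_L1+\|v_0\|_{H^k}+\sup_tt^{\eta/2}\|y_t\|_{H^1}$. We conclude by \eqref{interp}.
\end{proof}

\subsection{Proof of existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Split $[0,T]$ into finitely many intervals of length at most one on which $[U]_{k,\eta}\le c_0$. By Lemma \ref{lem:prod}, it suffices to treat these one after the other. On each of them, uniqueness follows from Proposition \ref{prop:local}(b) with $k=1$, applied to $v=Y^\top u$.

For existence, let $v$ be the maximal $H^k$ solution of \eqref{PDE} and put $u=Yv$, so that $\nabla^Uu=F(u)$. By Lemma \ref{lem:prod}, $\psi=|u|^2-1$ satisfies $\partial_t\psi=\lambda\dd^2\psi+2\lambda|\dd u|^2\psi$ and vanishes initially. Hence
\[
\frac{d}{dt}\|\psi\|^2+2\lambda\|\dd\psi\|^2\le4\lambda\|\dd u\|^2\|\psi\|_{L^\infty}^2 ,
\]
and $\psi=0$ by interpolation and Gronwall's lemma. Thus $u$ is a solution.

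Corollary \ref{cor:energy} bounds $u$, and hence $v$, in $H^1$. Lemma \ref{lem:high}, applied at the orders $2,\dots,k$, bounds $v$ in $H^k$. By Proposition \ref{prop:local}(a), the solution extends to the whole interval. All these bounds depend on the data only through upper bounds for $\|u^0\|_{H^k}$ and $[U]_{k,\gamma}$.

Finally, Proposition \ref{prop:local}(b) and \eqref{frame} bound $u$ in $X^k$ on each interval. This norm controls that of $\mathcal X^{k,\eta'}$ for every $\eta'<\eta$. As $\eta<\min(\gamma,\frac12)$ is arbitrary, the proof is complete.
\end{proof}

\section{Continuity of the It\^o--Lyons map}\label{sec:cont}
\subsection{The Lipschitz estimate}
\begin{proof}[Proof of Theorem \ref{thm:cont}]
For data in a bounded set, the partition and the $H^k$ bounds of the previous proof can be chosen uniformly. On each interval write $u-\tilde u=(Y-\tilde Y)v+\tilde Y(v-\tilde v)$. By \eqref{frame} and Proposition \ref{prop:local}(b), the $X^k$ norm of $u-\tilde u$ is at most a constant times the sum of $d_{k,\gamma}(U,\tilde U)$ and the $H^k$ distance at the left endpoint. Iterate over the finitely many intervals, and use again that $\eta$ is arbitrary.
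\end{proof}

\begin{remark}\label{rem:pvar}
Suppose instead that $Z\in C([0,T];H^{k+\gamma})$, with no H\"older condition in time. Lemma \ref{lem:prod} still applies. On short intervals $[s,s']$, the frame $Y_t=U_{t,s}$ has $\Gamma=0$ and satisfies \eqref{frame} with $d=\sup_t\|Z_t-\tilde Z_t\|_{H^{k+\gamma}}$, for all $\tilde Z$ near $Z$. The rest of the argument uses nothing else about $U$. So global well-posedness and local Lipschitz dependence in $\mathcal X^{k,\eta}$ hold in this case too. This includes the flows generated by the $H^{k+1}$-valued $p$-variation drivers of \cite{GH}.
\end{remark}

\subsection{Optimality}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Assume that the estimate holds. Let $f(t,x)$ be smooth and real with $f_0=0$, and let $u^\epsilon$ be the solution starting from $e_3$ for $Z=\exp(\epsilon f\mathcal F(e_1))$. For small $\epsilon$, the function $y^\epsilon=(u^\epsilon-e_3)/\epsilon$ satisfies $\sup_t\|y^\epsilon_t\|_{H^k}\lesssim\|f\|_{C^\alpha(E^\sigma)}$, with a constant independent of $f$. It solves
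\[
\partial_ty^\epsilon=\mathscr L_{e_3}y^\epsilon+\dot f\,e_2+O(\epsilon)\quad\text{in }H^{-1}.
\]
Hence $y^\epsilon$ converges in $C([0,T];L^2)$. Identifying $e_3^\perp$ with $\mathbb C$, the limit solves $\partial_ty=(\lambda+i\mu)\dd^2y+i\dot f$ with $y_0=0$, and $\|y_T\|_{H^k}\lesssim\|f\|_{C^\alpha(E^\sigma)}$.

Choose a real $\varphi\in C_c^\infty(1,2)$ with $c:=\int\varphi'(r)e^{-4\pi^2(\lambda+i\mu)r}dr\ne0$. For $j_0$ with $2\cdot4^{-j_0}<T$, take
\[
f(t,x)=\sum_{j=j_0}^{j_0+n}2^{-jk}\varphi\big(4^j(T-t)\big)\cos(2\pi2^jx).
\]
The terms have disjoint supports in time, and the $j$-th has norm $\lesssim2^{j(2\alpha+\sigma-k)}\le1$ in $C^\alpha(E^\sigma)$. So $\|f\|_{C^\alpha(E^\sigma)}$ is bounded in $n$. But $y_T=-ic\sum_j2^{-jk}\cos(2\pi2^jx)$, so $\|y_T\|_{H^k}^2\gtrsim n$. This is a contradiction.
\end{proof}

\section{Wong--Zakai convergence and a large deviation principle}\label{sec:wiener}
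We assume \eqref{W} and fix $0<\eta<\gamma'<\gamma<\sigma$ with $\eta<\frac12$. Constants may now depend on $T$, on the exponents and on the $g_j$. Let $S_L$ be the closed ball of radius $L$ in $L^2(0,T;\ell^2)$, with its weak topology.

\begin{lemma}\label{lem:mom}
For all $q,L<\infty$, the moments $\mathbb E[U^n]_{1,\gamma}^q$ and $\mathbb E[U^{\epsilon,h}]_{1,\gamma}^q$ are bounded uniformly in $n$, in $\epsilon\in[0,1]$ and in predictable $S_L$-valued $h$.
\end{lemma}
\begin{proof}
Let $q\ge2$ and $\varpi(x,y)^2=\sum_j|g_j(x)-g_j(y)|^2$. We first show that, for each of these flows,
\begin{equation}\label{twopoint}
\|U_{t,s}(x)-U_{t,s}(y)\|_{L^q(\Omega)}\lesssim\varpi(x,y)\sqrt{t-s},\qquad\|U_{t,s}(x)-\one\|_{L^q(\Omega)}\lesssim\sqrt{t-s}.
\end{equation}
The second bound is proved like the first, with every $g_j(y)$ replaced by $0$. Put $Q_t=U_{t,s}(y)^\top U_{t,s}(x)$, so that $|Q_t-\one|=|U_{t,s}(x)-U_{t,s}(y)|$. For $U^{\epsilon,h}$, It\^o's formula gives, with $K_j=G_j(x)-G_j(y)$,
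\[
dQ=U(y)^\top\sum\nolimits_j\Big[K_j(\sqrt\epsilon\,d\beta^j+h^jdt)+\frac\epsilon2\big(K_jG_j(x)-G_j(y)K_j\big)dt\Big]U(x).
\]
The outer factors are orthogonal, so \eqref{twopoint} follows from the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities.

For $U^n$, note that skew-symmetric matrices $a,b$ satisfy
\[
e^{-b}e^a-\one=\int_0^1e^{-rb}(a-b)e^{ra}dr=a-b+O\big(|a-b|(|a|+|b|)\big).
\]
If $s$ is a grid point, the increment of $Q$ over a cell is thus a martingale difference of size $\varpi\sqrt{T/n}$ in $L^q(\Omega)$, plus a remainder of size $\varpi T/n$. This proves \eqref{twopoint} for grid points. The same identity proves it when $s,t$ lie in one cell. The general case follows because orthogonal matrices satisfy $|O_1O_2-O_1'O_2'|\le|O_1-O_1'|+|O_2-O_2'|$.

Now let
\[
\mathsf D(s,t)=\|U_{t,s}-\one\|+\Big(\iint_{\T^2}\frac{|U_{t,s}(x)-U_{t,s}(y)|^2}{|x-y|^{1+2\sigma}}\,dx\,dy\Big)^{1/2}\simeq\|U_{t,s}-\one\|_{H^\sigma}.
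\]
By \eqref{twopoint}, \eqref{W} and Minkowski's inequality, $\|\mathsf D(s,t)\|_{L^q(\Omega)}\lesssim\sqrt{t-s}$ for every $q$. By orthogonality, $\mathsf D$ obeys the triangle inequality. Kolmogorov's chaining argument therefore bounds all moments of $\sup\mathsf D(s,t)/(t-s)^\alpha$ for $\alpha<\frac12$, first over dyadic times and then over all times by Fatou's lemma. Apply \eqref{holder} with $2\alpha=1+\gamma-\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Distinguishing $t-s\le\rho^2$ from $t-s>\rho^2$ gives, for every $\rho>0$,
\[
d_{1,\gamma'}(U,\tilde U)\lesssim\rho^{\gamma-\gamma'}\big([U]_{1,\gamma}+[\tilde U]_{1,\gamma}\big)+\rho^{-1-\gamma'}\sup_t\|Z_t-\tilde Z_t\| .
\]
By Theorem \ref{thm:cont}, we obtain the following fact.
\begin{itemize}
\item[($*$)] On bounded subsets of $\mathcal U^{1,\gamma}$, the map $Z\mapsto\pi(u^0,U)$ is uniformly continuous from $C([0,T];L^2)$ to $\mathcal X^{1,\eta}$.
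\end{itemize}

(i) Applying $(*)$ on $[0,t]$ shows that $u$ is adapted. The moment bounds follow from \eqref{poly} and Lemma \ref{lem:mom}. On each cell $[s,s']$ of a partition of $[0,t]$, write
\[
u_{s'}-u_s=(s'-s)F(u_s)+\sum\nolimits_j\int_s^{s'}G_jU_{r,s}u_s\,d\beta^j_r+\frac12\sum\nolimits_j\int_s^{s'}G_j^2U_{r,s}u_s\,dr+o(s'-s).
\]
We have $|U_{r,s}u_s|=1$, and $U_{r,s}u_s-u_r\to0$ in $L^2$ uniformly as the mesh vanishes. Summing over the cells gives \eqref{ito}, by dominated convergence.

If $y$ is the difference of two solutions of \eqref{ito}, apply It\^o's formula to $\|y\|^2$ in the triple $H^1\subset L^2\subset H^{-1}$ \cite[Theorem 4.2.5]{LR}, after localization. All terms containing $G_j$ cancel by skew-symmetry. Then \eqref{L2} with $H=0$ and Gronwall's lemma give $y=0$.

(ii) For almost every $x$, the classical Wong--Zakai theorem \cite{FV} gives $\sup_t|Z^n_t(x)-Z_t(x)|\to0$ in probability. Rotations are bounded, so $\mathbb E\sup_t\|Z^n_t-Z_t\|^2\to0$. Conclude by Lemma \ref{lem:mom} and $(*)$.

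(iii) By the weak convergence criterion of Budhiraja and Dupuis \cite{BD,BDM}, it suffices to check two statements for every $L$:
\begin{itemize}
\item[(a)] $h\mapsto\pi(u^0,U^{0,h})$ is continuous from $S_L$ to $\mathcal X^{1,\eta}$;
\item[(b)] for predictable $S_L$-valued $h_\epsilon$, the difference $\pi(u^0,U^{\epsilon,h_\epsilon})-\pi(u^0,U^{0,h_\epsilon})$ tends to $0$ in probability in $\mathcal X^{1,\eta}$.
\end{itemize}
By Lemma \ref{lem:mom} and $(*)$, we only need the corresponding statements for $Z$ in $C([0,T];L^2)$.

If $h_n\to h$ in $S_L$, then for almost every $x$ the coefficient $\sum_jG_j(x)h_n^j$ converges weakly in $L^2(0,T)$. By Arzel\`a--Ascoli and uniqueness for linear ODEs, $Z^{0,h_n}(x)\to Z^{0,h}(x)$ uniformly in time. Dominated convergence gives (a). For (b), the control cancels in
\[
d\big((Z^{0,h})^\top Z^{\epsilon,h}\big)=(Z^{0,h})^\top\sum\nolimits_j\Big(\sqrt\epsilon\,G_j\,d\beta^j+\frac\epsilon2G_j^2\,dt\Big)Z^{\epsilon,h}.
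\]
Hence $\mathbb E\sup_t\|Z^{\epsilon,h}_t-Z^{0,h}_t\|^2\lesssim\epsilon$, uniformly in $h$.
\end{proof}

\appendix
\section{The linear equation}\label{app}
The argument is the usual frequency-localized energy estimate; compare \cite[Chapter 3]{BCD}.

\begin{lemma}\label{lem:lin}
Let $T\le1$, $y_0\in H^k$, $\sup_t\|b_t\|_{H^k}\le L$ and $\|f\|_*:=\sup_tt^{\eta/2}\|f_t\|_{B^{k-2+\eta}}<\infty$. The equation $\partial_ty=\mathscr L_by+f$ has a unique solution $y\in\mathcal W$ starting from $y_0$, and with $C_0=C_0(\lambda,\mu,k,\eta)$,
\begin{equation}\label{lin}
\|y\|_{X^k}\le C_0\Big(\|y_0\|_{H^k}+\|f\|_*+L\sup_tt^{\eta/2}\|y_t\|_{H^k}\Big)<\infty .
\end{equation}
If $f$ is bounded in $B^{k-2+\eta}$, then $y\in C([0,T];H^k)$.
\end{lemma}
\begin{proof}
We have $\langle y,\mathscr L_by\rangle=-\lambda\|\dd y\|^2$ and $f\in L^2(0,T;H^{-1})$. So the Fourier--Galerkin approximations are bounded in $\mathcal W$ and converge weakly to the unique solution. The computation below applies to these approximations, since the projection commutes with $\Delta_j$ and $\dd$ and disappears on testing. With \eqref{interp}, it bounds them uniformly in $X^k$. Hence $\|y\|_{X^k}<\infty$, and the computation then applies to $y$ itself.

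Let $k=1$, $y^j=\Delta_jy$ and $\Theta=\|f\|_*+L\sup_tt^{\eta/2}\|y_t\|_{H^1}$. Since $H^1\subset C^{1/2}$ and $\Delta_j$ is a convolution at scale $2^{-j}$, we have $\|[\Delta_j,b\times]g\|\lesssim2^{-j/2}L\|g\|$. Therefore
\[
\frac12\frac d{dt}\|y^j\|^2+\lambda\|\dd y^j\|^2=-\mu\big\langle[\Delta_j,b\times]\dd y,\dd y^j\big\rangle+\langle\Delta_jf,y^j\rangle\lesssim2^{j(1-\eta)}t^{-\eta/2}\Theta\|y^j\| .
\]
Use Bernstein's inequality if $j\ge1$, and $T\le1$ if $j=0$. Since $\int_0^te^{-c4^j(t-s)}s^{-\eta/2}ds\lesssim t^{-\eta/2}\min(t,4^{-j})$, we get
\[
2^j\|y^j_t\|\lesssim e^{-c4^jt}\,2^j\|\Delta_jy_0\|+\Theta\,(4^jt)^{-\eta/2}\min(4^jt,1).
\]
Taking the $\ell^2$ norm in $j$ bounds $\|y_t\|_{H^1}$. Multiplying by $(4^jt)^{\eta/2}$ and taking the supremum bounds $t^{\eta/2}\|y_t\|_{B^{1+\eta}}$. This proves \eqref{lin}. If $f$ is bounded in $B^{\eta-1}$, the same computation without the weight replaces the last term by $O(2^{-j\eta})$. Then $\sum_jy^j$ converges in $H^1$ uniformly in time, which gives continuity.

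For $k\ge2$, apply this to $y$ and to $\dd^{k-1}y$. The latter solves the same equation with forcing
\[
\dd^{k-1}f+\mu\sum_{i=1}^{k-1}\binom{k-1}i\dd\big(\dd^ib\times\dd^{k-i}y\big).
\]
The sum is $\lesssim L\|y\|_{H^k}$ in $L^2$, because both factors belong to $H^1$.
\end{proof}

\end{document}
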